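# A short proof that constantly many samples suffice for prophet secretary and free order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristi and Ziliotto proved that $O(\varepsilon^{-5})$ samples per distribution suffice to come within $\varepsilon$ of the optimal full-information ratio in the prophet secretary and free-order problems, in time polynomial in the number $n$ of variables. We give a short, self-contained proof. We cut the sequence into a constant number of blocks, learn the distribution of each block, and solve the resulting finite game by brute force. The proof also improves the number of samples to $\tilde O(\varepsilon^{-4})$ and the running time to linear in $n$.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent nonnegative random variables, and let $X^*=\max_i X_i$. A gambler sees the pairs $(i,X_i)$ one at a time and may select one value, at the moment it appears. In the *prophet secretary* model the order is uniformly random. In the *free-order* model the gambler chooses it in advance.

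Fix either model. Let $C$ be the largest constant such that a gambler who knows the distributions can always earn $C\,\mathbb E X^*$ in expectation. This constant is still unknown. It lies in $[0.688,0.7235]$ for prophet secretary [2, 6] and in $[0.745,0.7455]$ for free order [11].

In the sample-based problem the gambler does not know the distributions. Instead he receives $k$ independent copies of $(X_1,\dots,X_n)$, which we call *rows*.

**Previous results.** For identically distributed variables, Rubinstein, Wang and Weinberg [12] showed that $O(\varepsilon^{-6})$ rows suffice to come within $\varepsilon$ of the optimal ratio. Correa, Cristi, Epstein and Soto [3] improved this to $O(1/\varepsilon)$. For general distributions, Cristi and Ziliotto [4] proved that $O(\varepsilon^{-5})$ rows give ratio $C-\varepsilon$ in both models, in time polynomial in $n$ for fixed $\varepsilon$. To our knowledge, theirs is the best bound and the only proof.

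**Theorem 1.** *In either model, for every $\varepsilon\in(0,1/2)$, there is a randomized algorithm that uses $k=O(\varepsilon^{-4}\log^{12}(1/\varepsilon))$ rows and earns at least $(C-\varepsilon)\,\mathbb E X^*$ on every instance. It runs in time $n\cdot\mathrm{poly}(1/\varepsilon)+f(\varepsilon)$, where $f$ does not depend on $n$.*

Since $k=O(\varepsilon^{-5})$, this contains the main theorem of [4]. Comparisons and random choices have unit cost. As in [4], the running time is not polynomial in $1/\varepsilon$. Our $f$ comes from brute force and is doubly exponential.

**What is new.** The proof in [4] has four parts:

1. a separate treatment of upper tails, using Sion's theorem and a perturbed instance;
2. a comparison of small variables with i.i.d. copies of their geometric mean;
3. multiplicative estimates of the distributions, using Chernoff and DKW bounds;
4. an exponential-size linear program for each model, compressed by symmetry.

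We replace these with two observations. First, cutting the sequence just before each of a few frequently large variables yields a constant number of almost independent blocks, arriving in uniformly random order. The remaining problem has constant size, so it is easy both to learn and to solve.

Second, we guarantee a selection probability for each variable *conditional on its value*. Such a guarantee tolerates additive errors, even for values too rare to appear in any sample. Upper tails therefore need no separate treatment, and variance bounds suffice for all the estimation.

**Credit.** Using minimax to handle the unknown constant $C$ comes from [4]. Our Lemma 2 follows the duality arguments of Lee and Singla [9] and Jiang, Ma and Zhang [7]. Guarantees conditional on a variable's value are a design principle of Peng and Tang [11] and are implicit in Bubna and Chiplunkar [1]. Singling out a few large variables goes back to Liu et al. [10] and is also used in [4]. Dütting et al. [5] group small variables into blocks, in a different way, for known distributions. The decoupling step in Lemma 3 is a variant of Le Cam's argument [8]. No result of these papers is used in the proof.

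**Conventions.** Assume $n\ge2$, since $n=1$ is trivial. We break ties by attaching an independent uniform tag to every value and every sample, and comparing lexicographically. Tags do not affect payoffs. Our algorithm only compares values, so a random priority order on the $n(k+1)$ entries implements the tags. For a tagged value $x$, put

$$F_i(x)=\mathbb P(X_i<x),\qquad w_i(x)=\prod_{j\ne i}F_j(x),\qquad W(x)=\mathbb P(X^*<x)=F_i(x)\,w_i(x).$$

As ties have probability zero, $W(X^*)$ is uniform on $[0,1]$.

We write $d(U,V)=\sum_v(\mathbb P(U=v)-\mathbb P(V=v))^+$ for total variation distance. It is at most $\mathbb P(U\ne V)$, does not increase under maps, and is subadditive over independent coordinates. It bounds $|\mathbb E\phi(U)-\mathbb E\phi(V)|$ for every $[0,1]$-valued $\phi$.

## 2. The finite game

Consider the chosen model with a finite set $H$ of items whose values lie in $\{0,\dots,m\}$. There are finitely many deterministic policies. In the free-order model, a policy includes the choice of order.

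For a mixture $\pi$ of these policies, let $\pi_h(z)$ be the probability that it selects $h$ when the value vector is $z$. We write $z=(z_h,z_{-h})$. The notation $z_{-h}<s$ means that every coordinate other than $h$ is less than $s$.

**Lemma 2.** *Let $Y=(Y_h)_{h\in H}$ have independent coordinates with laws $q_h$ on $\{0,\dots,m\}$. There is a mixture $\pi$ such that*

$$\mathbb E\,\pi_h(s,Y_{-h})\ \ge\ C\,\mathbb P(Y_{-h}<s)\qquad\text{for all }h\in H,\ s\in\{0,\dots,m\}.\tag{1}$$

*Proof.* Suppose first that all $q_h(s)>0$. By the minimax theorem for finite games, it suffices to show that for any weights $c_h(s)\ge0$, some policy satisfies the weighted sum of the inequalities (1).

Give item $h$ the reward $R_h=c_h(Y_h)/q_h(Y_h)$. The weighted sum of the left sides is then the expected reward of the policy. The weighted sum of the right sides is

$$C\,\mathbb E\sum_h R_h\mathbf 1\{Y_{-h}<Y_h\}\ \le\ C\,\mathbb E\max_h R_h .$$

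The rewards are independent, so by the definition of $C$ some policy earns at least this much.

The general case follows by taking limits, because the set of mixtures is compact and both sides of (1) are continuous in $(\pi,q)$. ∎

We can find such a $\pi$ without knowing $C$. Replace $C$ in (1) by a variable $\gamma\in[0,1]$ and maximize $\gamma$. This is a linear program in $\gamma$ and the mixing probabilities.

## 3. The algorithm

Fix an integer $m\ge2$. The algorithm uses three disjoint batches of rows, $k=m+m^2+m^4$ in all.

**Step 1: levels ($m$ rows).** Let $M_1,\dots,M_m$ be the maxima of these rows. The *level* of a value $x$ is $\ell(x)=\#\{r:M_r<x\}$. A value is *active* if its level is positive.

**Step 2: heads ($m^2$ rows).** Let $H$ consist of the $\min(m,n)$ indices that are active most often in these rows. We call them *heads*.

**Step 3: learning ($m^4$ rows).** To *hash* a row, make one block for each head, containing that head. Put every other index into an independent, uniformly random block. Record the highest level in each block, obtaining a vector in $\{0,\dots,m\}^H$.

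Hash each row of the batch independently, and let $q_h$ be the empirical law of coordinate $h$. Let $Y$ have independent coordinates with laws $q_h$, and compute a mixture $\pi$ satisfying (1).

**Step 4: play.** Take a uniformly random order of $[n]$ and *cut* it just before each head. Block $h$ now consists of $h$ and the indices that follow it, up to but excluding the next head. Indices before the first head belong to no block and are rejected.

In the prophet secretary model, the order we cut is the arrival order. In the free-order model, the gambler draws it himself and then rearranges the blocks, each kept intact, in the order chosen by $\pi$.

Run $\pi$ with the blocks as its items. At the first active value in block $h$, report its level to $\pi$, and select that value if $\pi$ selects $h$. Reject all other values. If a block ends with no active value, report $0$. Should $\pi$ select that block, the gambler gets nothing.

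Let $Z^{\rm cut}_h$ be the level of the first active value in block $h$, or $0$ if there is none. In a uniformly random order, the order of the heads is uniform and independent of the ordered contents of their blocks. Hence, in both models,

$$\mathbb P(\pi\text{ selects }h\mid\text{samples, values, block contents})=\pi_h(Z^{\rm cut}).\tag{2}$$

From here on, the two models need not be distinguished.

## 4. Analysis

We show that $Y$ is close to a hashed row and that hashing is close to cutting. We then transfer (1) to the real game.

Given the samples, let $Z$ be the hash of a fresh row, and define

$$p_j=\mathbb P(X_j\text{ is active}),\qquad \lambda=\sum_jp_j,\qquad L=1+\lambda,\qquad \eta=\max_{j\notin H}p_j,\qquad D=d(Z,Y).$$

Set $\eta=0$ if $H=[n]$. All these quantities are functions of the samples, and $p_j,\lambda,L$ depend only on the first batch.

**Lemma 3.** *We have $\mathbb E L^2\le(3+\ln m)^2$ and $\mathbb E[\eta+D]\le3\,\mathbb E L^2/m$.*

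*Proof.* We have $\min_rW(M_r)=\prod_j(1-p_j)\le e^{-\lambda}$. Each $W(M_r)$ is uniform, so $\mathbb P(\lambda>t)\le me^{-t}$. Thus $\lambda$ is stochastically dominated by $\ln m$ plus a standard exponential variable. This gives $\mathbb E L^2\le(2+\ln m)^2+1\le(3+\ln m)^2$.

For the rest of the proof, condition on the first batch.

*Non-heads are rarely active.* Let $\hat p_j$ be the fraction of rows of the second batch in which $j$ is active. A non-head $j$ has $\hat p_j\le\frac1m\sum_i\hat p_i$. Since $\operatorname{Var}\hat p_j\le p_j/m^2$,

$$\mathbb E\eta\ \le\ \frac\lambda m+\mathbb E\max_j|\hat p_j-p_j|\ \le\ \frac\lambda m+\Big(\sum_j\operatorname{Var}\hat p_j\Big)^{1/2}\ \le\ \frac{\lambda+\sqrt\lambda}m\ \le\ \frac{2L}m .$$

*The blocks are almost independent.* Fix $H$. Write $Z$ as the coordinatewise maximum of independent vectors $V^1,\dots,V^n$, where $V^j$ has $\ell(X_j)$ in the coordinate of $j$'s block and zeros elsewhere. Let $\tilde V^j$ have the same marginals as $V^j$ but independent coordinates, with the $\tilde V^j$ mutually independent.

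For a head $j$, the two vectors have the same law. For a non-head $j$, the union bound gives

$$\mathbb P(\tilde V^j=0)\ge1-p_j=\mathbb P(V^j=0),\qquad \mathbb P(\tilde V^j=v)\ge(1-p_j)\,\mathbb P(V^j=v)\quad(v\ne0).$$

Therefore $d(V^j,\tilde V^j)\le p_j^2$. The coordinatewise maximum $\tilde Z$ of the $\tilde V^j$ has independent coordinates and the same marginals $\mu_h$ as $Z$. Moreover,

$$d(Z,\tilde Z)\le\sum_{j\notin H}p_j^2\le\lambda\eta .$$

*The marginals are learned.* By subadditivity,

$$d(\tilde Z,Y)\le\sum_h d(\tilde Z_h,Y_h)\le\sum_h\sum_{s\ge1}|q_h(s)-\mu_h(s)|.$$

The last sum has at most $m^2$ terms. Over the third batch, the term $(h,s)$ has expectation at most $\sqrt{\mu_h(s)/m^4}$. Also $\sum_h\sum_{s\ge1}\mu_h(s)\le\lambda$, because every block of positive level contains an active value. By Cauchy–Schwarz, $\mathbb E\,d(\tilde Z,Y)\le\sqrt\lambda/m$.

Altogether, $\mathbb E[\eta+D]\le(1+\lambda)\,\mathbb E\eta+\sqrt\lambda/m\le3L^2/m$. Now average over the first batch. ∎

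Say that a set of indices is *separated* if each of its members lies in a block and no two share a block.

**Lemma 4.** *Fix $H$ and $A\subseteq[n]$. Cutting and hashing can be coupled so that, with probability at least $1-2|A|^2/m$, they put each member of $A$ in the same block and $A$ is separated.*

*Proof.* This is trivial if $A\subseteq H$. Otherwise $|H|=m$. Generate the random order by first ordering the heads and then inserting the other indices one at a time into uniformly random gaps. Start with the $t$ members of $A\setminus H$. Later insertions do not change their blocks.

Suppose the members of $A$ placed so far are separated. The next member spoils this only if it goes before the first head, or into a block already holding a member of $A$. Each such block has at most two gaps. So at most $2|A|$ gaps are bad, out of more than $m$. Hence cutting separates $A$ with probability at least $1-2|A|^2/m$.

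Each particular separated assignment of $A$ to blocks has probability $1/((m+1)\cdots(m+t))$ under cutting, since each inserted index must go directly after its prescribed head. Under hashing it has the larger probability $m^{-t}$. We can therefore couple the two assignments to agree whenever cutting separates $A$. ∎

Let $a_i(x)$ be the probability that the gambler selects $i$ when $X_i$ is set to $x$. This probability is over everything else, including the samples. The corresponding probability that $i$ is the maximum is $w_i(x)$.

**Lemma 5.** *Let $\delta=11(3+\ln m)^2/m$. Whenever $F_i(x)>0$,*

$$a_i(x)\ \ge\ C\,w_i(x)-\frac{\delta}{F_i(x)} .$$

*Proof.* First fix the samples. Put $s=\ell(x)$ and $b=\mathbb P(\ell(X_j)<s\text{ for all }j\ne i)$. We claim that the gambler selects $i$ with probability at least

$$Cb-2(\eta+D)-4L^2/m.\tag{3}$$

If $s=0$, then $b=0$ and the claim is trivial. So assume $s\ge1$.

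Hash the actual row, in which $X_i=x$. Let $Z'$ be the resulting vector and $G$ the block of $i$. Given the values, apply Lemma 4 to the set $A$ of active indices. Its size is $1$ plus a sum of independent Bernoulli variables of total mean at most $\lambda$, so $\mathbb E|A|^2\le L^2+\lambda\le2L^2$.

When the coupling succeeds, $i$ is the only active index in block $G$, and $Z^{\rm cut}=(s,Z'_{-G})$. By (2), the gambler selects $i$ with probability at least

$$\mathbb E\,\pi_G(s,Z'_{-G})-4L^2/m .$$

Now condition on $G=h$. The vector $Z'_{-h}$ is formed from the indices other than $i$, whose values and hash blocks are independent of $G$. Adding a fresh copy of $X_i$, hashed afresh, turns it into a copy of $Z_{-h}$. If $i$ is a head, this changes nothing, since then $h=i$. Otherwise it changes the vector with probability at most $p_i\le\eta$.

Thus $d(Z'_{-h},Y_{-h})\le\eta+D$. Using this on both sides of (1) gives

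$$\mathbb E\,\pi_h(s,Z'_{-h})\ \ge\ C\,\mathbb P(Z'_{-h}<s)-2(\eta+D)\ \ge\ Cb-2(\eta+D).$$

This proves (3). Averaging over the samples and applying Lemma 3, we get

$$a_i(x)\ \ge\ C\,\mathbb E b-10(3+\ln m)^2/m.\tag{4}$$

It remains to compare $\mathbb E b$ with $w_i(x)$. We have $w_i(x)-\mathbb E b=\mathbb P(B)$, where $B$ is the event that $\max_{j\ne i}X_j$ is below $x$ but has the same level as $x$.

Let $X_i$ be drawn from its own law again. It is independent of $B$. If $B$ occurs and $X_i<x$, then $X^*$ is below $x$ and has the same level as $x$. In that case, among the $m+1$ i.i.d. variables $X^*,M_1,\dots,M_m$, the largest one below $x$ is $X^*$. By symmetry,

$$F_i(x)\,\mathbb P(B)\le\frac1{m+1}.$$

Substituting in (4), and using $C\le1$ and $F_i(x)\le1$, proves the lemma. ∎

**Proof of Theorem 1.** Let $m$ be the least integer with $m\ge2$ and $11(3+\ln m)^3/m\le\varepsilon$. Then $m=O(\varepsilon^{-1}\log^3(1/\varepsilon))$, so $k=m+m^2+m^4$ is as claimed. Also $1/m\le\delta\le1$.

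Define the nondecreasing function $\psi(x)=(C-\delta/W(x))^+$, with $\psi(x)=0$ when $W(x)=0$. Since $W=F_iw_i$, Lemma 5 gives $a_i(x)\ge w_i(x)\psi(x)$. The gambler's expected payoff is therefore

$$\sum_i\mathbb E[X_i\,a_i(X_i)]\ \ge\ \sum_i\mathbb E[X_i\,\psi(X_i)\,w_i(X_i)]\ =\ \mathbb E[X^*\psi(X^*)]\ \ge\ \mathbb E X^*\cdot\mathbb E\,\psi(X^*).$$

The last step is Chebyshev's inequality for two nondecreasing functions of the same random variable. As $W(X^*)$ is uniform,

$$\mathbb E\,\psi(X^*)\ \ge\ C-\int_0^1\min\{1,\delta/u\}\,du\ =\ C-\delta\big(1+\ln(1/\delta)\big)\ \ge\ C-\delta(1+\ln m)\ \ge\ C-\varepsilon .$$

Finally, consider the running time. The finite game has at most $m$ items and $m+1$ levels, and every $q_h(s)$ is a multiple of $m^{-4}$. So the size of its linear program, including the bit length of the coefficients, is bounded in terms of $m$ alone. Solving it and drawing a deterministic policy from $\pi$ takes time $f(\varepsilon)$. Everything else takes $\mathrm{poly}(m)$ time per variable. ∎

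**Remark.** The same calculation applies with the payoff $x$ replaced by $\mathbf 1\{x>t\}$. So the algorithm satisfies the stronger guarantee

$$\mathbb P(\text{selected value}>t)\ge(C-\varepsilon)\,\mathbb P(X^*>t)\qquad\text{for every }t\ge0.$$
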